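# The cub of every cuddly Catalanimal, and the failure of positivity for 1,n-Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Haiman, Morse, Pun and Seelinger showed that every $(m,n)$-cuddly Catalanimal represents a symmetric function, its cub, in the subalgebra $\Lambda(X^{m,n})$ of the elliptic Hall algebra. Their main theorem computes the cub for one family, where it is an LLT polynomial. We give a closed combinatorial formula for the cub of every cuddly Catalanimal at every slope. It follows from a formula for a larger class of rational functions, which need not be products. We also disprove the same authors' Schur positivity conjecture for $1,n$-Macdonald polynomials, for every $n\ge2$.

## 1. Introduction

### Setting

Put $\Bbbk=\mathbb Q(q,t)$, $M=(1-q)(1-t)$, $z_{ij}=z_i/z_j$ and $[l]=\{1,\dots,l\}$. Let $\chi(\cdot)$ be the indicator of a statement. Fix coprime integers $m>0$ and $n$, and put $s=n/m$. Define
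$$\Gamma(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)},\qquad \operatorname{Sym}\phi=\sum_{w\in S_l}w\Big(\phi(z_1,\dots,z_l)\prod_{i<j}\Gamma(z_{ij})\Big).$$
The shuffle algebra $\mathcal S$ is spanned by the functions $\operatorname{Sym}\phi$ with $\phi$ a Laurent polynomial. The map $\operatorname{Sym}$ takes the concatenation $\phi(z_1,\dots,z_k)\phi'(z_{k+1},\dots,z_l)$ of rational functions to the shuffle product.

By Schiffmann and Vasserot [6], there is an isomorphism $\psi:\mathcal S\to\mathcal E^+$ onto the right half of the elliptic Hall algebra, with $\psi(z_1^a)=p_1[-MX^{1,a}]$. We follow the conventions of [1, §3]. If $\phi$ is rational, $\operatorname{Sym}\phi\in\mathcal S$ and $\psi(\operatorname{Sym}\phi)=f[-MX^{m,n}]$, we write $f=\operatorname{cub}\phi$.

For the functions considered here, knowing the cub gives a raising operator formula ([4, Proposition 3.5.2], [1, §3.5]):
$$\omega\big(f[-MX^{m,n}]\cdot1\big)=\mathbf h\Big(\phi\prod_{i<j}\Gamma(z_{ij})\Big).\tag{1}$$
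Here one expands in powers of the $z_{ij}$ with $i<j$ and applies $\mathbf h(z^\gamma)=\prod_i h_{\gamma_i}$. For $n=1$, the left side is $\omega\nabla^mf$.

Given $\lambda\in\mathbb Z^l$ and sets $R_q,R_t,R_{qt}$ of pairs $ij$ with $i<j$, put
$$\phi=z^\lambda\,\frac{\prod_{ij\notin R_q}(1-qz_{ij})\prod_{ij\notin R_t}(1-tz_{ij})}{\prod_{ij\notin R_{qt}}(1-qtz_{ij})}.\tag{2}$$
The *Catalanimal* of [1] is $H=\operatorname{Sym}\phi/\prod_{i\ne j}(1-z_{ij})$, and its cub is that of $\phi$.

For a rational function $G$, let $\deg_IG$ be its degree in $\xi$ after substituting $\xi z_i$ for $z_i$ for all $i\in I$. The Catalanimal is *$(m,n)$-cuddly* if:

- for $i<j<k$, we have $ik\in R_{qt}$ whenever one of $ij,jk$ lies in $R_q$ and the other in $R_t$;
- $|\lambda|=sl$, and $\deg_I\phi\le s|I|$ for all $I\subseteq[l]$.

The number $\deg_I\phi$ is denoted $|\lambda[I]_I|$ in [1]. Call $I$ *tight* if $\deg_I\phi=s|I|$.

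### Previous results

Neguț [5] found representatives for ribbon Schur functions. Blasiak, Haiman, Morse, Pun and Seelinger proved that every cuddly Catalanimal has a cub, and gave a recursive criterion for verifying a proposed value [1, Proposition 4.2.4, Corollary 6.1.3]. Their main theorem [1, Theorem 8.3.1] uses this criterion to compute the cubs of the LLT Catalanimals.

In [2] they combined that theorem with the Haglund–Haiman–Loehr formula [8] to represent modified Macdonald polynomials. They conjectured there that the resulting $1,n$-Macdonald polynomials $\tilde H^{1,n}_\mu$ have Schur coefficients in $\mathbb N[q,t]$. The case $n=1$ is Haiman's theorem [9].

The LLT theorem also underlies the proofs of the Loehr–Warrington conjecture [3] and of a conjecture of Bergeron, Garsia, Haiman and Tesler [10]. I know of no earlier closed formula for general cubs, and of no earlier resolution of the conjecture in [2].

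### New results

For distinct indices $i,j,k$, the *wheels of* $(i,j,k)$ are the two loci
$$(z_i:z_j:z_k)=(1:q:qt),\qquad (z_i:z_j:z_k)=(1:t:qt).$$
Call $\phi$ *tame* if $\phi=P/\prod_{i<j}(1-qtz_{ij})$, where $P$ is a Laurent polynomial vanishing on the wheels of all triples $i<j<k$. Call a rational function *bounded by* $(s_1,\dots,s_l)$ if it is homogeneous of degree $\sum s_i$ and satisfies $\deg_I\le\sum_{i\in I}s_i$ for all $I$.

Let $\mathcal K_d$ be the vector space of tame functions of $l=dm$ variables bounded by $(s,\dots,s)$. It contains the function (2) of every cuddly Catalanimal of length $dm$. It also contains Neguț's function
$$\eta_d=\frac{z_1^{b_1}\cdots z_{dm}^{b_{dm}}}{\prod_{i<dm}(1-qtz_{i,i+1})},\qquad b_i=\lceil is\rceil-\lceil(i-1)s\rceil .$$

Let $\mathcal P_d$ be the set of ordered partitions $\mathbf B=(B_1,\dots,B_d)$ of $[dm]$ into blocks of size $m$. Put
$$\operatorname{Des}\mathbf B=\{r:\min B_r>\min B_{r+1}\}.$$
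Write $z_B$ for the variables indexed by $B$, in increasing order. Write $F_D$ for the fundamental quasisymmetric function of degree $d$ with descent set $D$.

**Theorem 1.** *Every $\phi\in\mathcal K_d$ has a cub, and*
$$\operatorname{cub}\phi=\sum_{\mathbf B\in\mathcal P_d}c_\phi(\mathbf B)\,F_{\operatorname{Des}\mathbf B},\qquad 
c_\phi(\mathbf B)=\lim_{\xi_1\gg\cdots\gg\xi_d}\ \frac{\phi}{\prod_r\eta_1(z_{B_r})}\bigg|_{z_{B_r}=\xi_r(1,t,\dots,t^{m-1})}.$$
*The limit, in which all ratios $\xi_{r+1}/\xi_r$ tend to zero, always exists.*

For Catalanimals, each coefficient is zero or a signed monomial.

**Theorem 2.** *Let $H$ be any $(m,n)$-cuddly Catalanimal of length $dm$. Call $\mathbf B\in\mathcal P_d$ admissible if every $B_1\cup\dots\cup B_r$ is tight and $ij\in R_q\cap R_t$ whenever $i<j$ are consecutive elements of a block. Put*
$$w_{ij}=(-q)^{\chi(ij\notin R_q)}(-t)^{\chi(ij\notin R_t)}(-qt)^{-\chi(ij\notin R_{qt})},$$
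*and let $\operatorname{wt}\mathbf B$ be the product of $w_{ij}$ over the pairs $i<j$ with $i$ in an earlier block than $j$. Then*
$$\operatorname{cub}H=\sum_{\mathbf B\ \mathrm{admissible}}\operatorname{wt}(\mathbf B)\,F_{\operatorname{Des}\mathbf B}.$$

The main theorem of [1] is a special case. Corollary 8 recovers it in a stronger form, in which the stretching offsets are unrestricted and attacking pairs may carry either $q$ or $t$. Corollary 9 contains the representative used in [2] to define $\tilde H_\mu^{1,n}$. From that representative we obtain the following.

**Theorem 3.** *For every $n\ge2$ and $k\ge36$, the polynomial $\tilde H^{1,n}_{(k,k-1,\dots,1)}$ is not Schur positive. Thus the conjecture of [2] holds only for $n=1$.*

The main new step toward Theorem 1 is Proposition 5, which straightens a tame function while leaving its first variable unsymmetrized. Its residue argument is a variant of the Gordon filtration used in [7, 5]. Recovering a quasisymmetric expansion from a coproduct and a character is the principle of [11].

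## 2. Results used

For $a\ge0$, put
$$\Pi_{>a}=\prod_{i,j>a,\ i\ne j}\frac{1-z_{ij}}{(1-qz_{ij})(1-tz_{ij})}.$$
We use two results of Neguț [5], in the form recorded in [1].

**(N1)** We have $\operatorname{cub}\eta_k=e_k$. This is the one-column case of [1, Remark 8.3.4].

**(N2)** Let $G=p\,\Pi_{>0}$ be a function of $l=dm$ variables bounded by $(s,\dots,s)$, where $p$ is a symmetric Laurent polynomial vanishing on all wheels. Then $G\in\mathcal S$, and $\psi(G)$ lies in the degree $d$ part of $\Lambda(X^{m,n})$.

For (N2), see [1, Theorems 4.1.1 and 4.2.3, and the proof of Proposition 4.2.4(ii)]. The polynomial used there is $g=p\prod_{i\ne j}(1-z_{ij})$, and $\deg_Ig=\deg_IG+2|I|(l-|I|)$.

For a composition $\alpha$ of $d$, let $\eta_\alpha$ be the concatenation of $\eta_{\alpha_1},\eta_{\alpha_2},\dots$. Then $\operatorname{cub}\eta_\alpha=e_\alpha$. Since $\psi$ is injective, every $G$ as in (N2) is a linear combination of the functions $\operatorname{Sym}\eta_\alpha$.

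For $1\le a\le km$, define a function of $z_a,\dots,z_{km}$ by
$$\eta_k^{(a)}=\frac{z_a^{\lceil as\rceil}z_{a+1}^{b_{a+1}}\cdots z_{km}^{b_{km}}}{\prod_{a\le i<km}(1-qtz_{i,i+1})}.$$
If $a\le\alpha_1m$, let $\eta_\alpha^{(a)}$ be $\eta_\alpha$ with its first factor replaced by $\eta_{\alpha_1}^{(a)}$. Thus $\eta^{(1)}_\alpha=\eta_\alpha$.

**Lemma 4.** *The function $\eta_\alpha^{(a)}$ is tame and bounded by $(as,s,\dots,s)$. A set is tight for $\eta_\alpha$ exactly when it meets the index set of each factor in a final segment of size divisible by $m$.*

*Proof.* The numerator $P$ contains $1-qtz_{ik}$ whenever $k>i+1$, which gives tameness.

Degrees add under concatenation, so consider $\eta_k^{(a)}$. Its degree $\deg_I$ is the sum, over the maximal intervals $\{i+1,\dots,j\}$ of $I$, of
$$\lceil js\rceil-\lceil is\rceil-\chi(j<km).$$
For an interval beginning at $a$, replace $i$ by $0$ in this expression. The expression is at most $(j-i)s$, with equality exactly when $j=km$ and $m\mid i$. ∎

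## 3. Straightening with one variable fixed

Fix $l=dm$. Let $\operatorname{Sym}_{>a}$ denote $\operatorname{Sym}$ applied only to $z_{a+1},\dots,z_l$. Note that $\operatorname{Sym}_{>1}\phi$ determines $\operatorname{Sym}\phi$: multiply by $\prod_{j>1}\Gamma(z_{1j})$ and sum over cosets.

**Proposition 5.** *For every $\phi\in\mathcal K_d$, the function $\operatorname{Sym}_{>1}\phi$ is a linear combination of the functions $\operatorname{Sym}_{>1}\eta_\alpha$, where $\alpha$ runs over compositions of $d$. In particular, $\phi$ has a cub, of degree $d$.*

*Proof.* For $1\le a\le l$, let $W_a$ be the space of functions
$$G=\frac{p(z_a,\dots,z_l)}{\prod_{j>a}(1-qtz_{aj})}\,\Pi_{>a}$$
with the following properties:

- $G$ is bounded by $(as,s,\dots,s)$;
- $p$ is a Laurent polynomial, symmetric in $z_{a+1},\dots,z_l$;
- $p$ vanishes on the wheels of all triples $(i,j,k)$ with $i\ge a$ and $j,k>a$.

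*Step 1. If $\phi(z_a,\dots,z_l)$ is tame and bounded by $(as,s,\dots,s)$, then $\operatorname{Sym}_{>a}\phi\in W_a$.*

The bounds hold term by term, since $\Gamma(0)=\Gamma(\infty)=1$. If $P$ is the numerator of $\phi$, then
$$p=\sum_w w\left(\frac{Q}{\prod_{a<i<j}(1-z_{ji})}\right),\qquad Q=P\prod_{a<i<j}(1-qz_{ji})(1-tz_{ji}),$$
where $w$ permutes $a+1,\dots,l$. This is a Weyl symmetrization, so $p$ is a Laurent polynomial.

Consider a wheel of $(i,j,k)$ with $j,k>a$. If $i<j<k$, then $P$ vanishes on it. If $i>j$ or $j>k$, one of the other factors of $Q$ vanishes on it. No denominator vanishes identically on a wheel, and this set of wheels is stable under each $w$. Hence $p$ has the required zeros.

*Step 2. A residue map $\rho:W_a\to W_{a+1}$ for $a<l$.*

Put $c=a+1$, and define
$$\rho G=\frac{\big[(1-qtz_{ac})G\big]_{z_a=z_c/(qt)}}{\prod_{j>c}\Gamma(z_{cj})}.$$
The substitution turns $1-qtz_{aj}$ into $1-z_{cj}$. After cancellation,
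$$\rho G=\frac{p'}{\prod_{j>c}(1-qtz_{cj})}\,\Pi_{>c},\qquad 
p'=p\Big(\frac{z_c}{qt},z_c,\dots,z_l\Big)\prod_{j>c}\frac{-z_{jc}}{(1-qz_{jc})(1-tz_{jc})}.$$
The two wheels of $(a,j,c)$ show that the specialized $p$ vanishes at $z_j=z_c/q$ and at $z_j=z_c/t$. So $p'$ is a Laurent polynomial, symmetric in $z_{c+1},\dots,z_l$.

Consider a wheel of $(i,j,k)$ with $i\ge c$ and $j,k>c$. The specialized $p$ vanishes on it. Each ratio $z_h/z_c$ with $h>c$ is either nonconstant there or equal to $q$, $t$ or $qt$. So none of the factors we divided by vanishes identically there, and $p'$ vanishes on the wheel.

For $I\subseteq\{c,\dots,l\}$, put $\tilde I=I\cup\{a\}$ if $c\in I$, and $\tilde I=I$ otherwise. The substitution can only lower the degree of $p$, and it preserves the degrees of the remaining factors. Thus $\deg_I\rho G\le\deg_{\tilde I}G$. It follows that $\rho G$ is bounded by $((a+1)s,s,\dots,s)$.

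*Step 3. The kernel of $\rho$.*

Suppose $G\neq0$ and $\rho G=0$. Then $1-qtz_{ac}$ divides $p$. By symmetry, so does every $1-qtz_{aj}$. Hence $G$ is a Laurent polynomial in $z_a$.

The bound for $\{a\}$ says that its exponents of $z_a$ are at most $as$. Homogeneity and the bound for $\{a+1,\dots,l\}$ say that they are at least $as$. Therefore $m\mid a$ and $G=z_a^{as}G_0$, where $G_0(z_{a+1},\dots,z_l)$ satisfies the hypotheses of (N2). Since $\eta_{a/m}^{(a)}=z_a^{as}$, the function $G$ is a combination of the $\operatorname{Sym}_{>a}\eta_\alpha^{(a)}$ with $\alpha_1m=a$.

*Step 4. The functions $\operatorname{Sym}_{>a}\eta_\alpha^{(a)}$ with $\alpha_1m\ge a$ span $W_a$.*

They belong to $W_a$ by Lemma 4 and Step 1. We use downward induction on $a$. The case $a=l$ holds because $W_l=\Bbbk z_l^{dn}$.

Suppose $\alpha_1m>a$. In $\operatorname{Sym}_{>a}\eta_\alpha^{(a)}$, only permutations fixing $a+1$ produce a pole at $z_{a+1}=qtz_a$. Since $\lceil as\rceil+b_{a+1}=\lceil(a+1)s\rceil$, we obtain
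$$\rho\big(\operatorname{Sym}_{>a}\eta_\alpha^{(a)}\big)=(qt)^{-\lceil as\rceil}\operatorname{Sym}_{>a+1}\eta_\alpha^{(a+1)}.$$
These images span $W_{a+1}$ by induction, and Step 3 accounts for the kernel.

Taking $a=1$ proves the proposition. ∎

## 4. Proof of Theorem 1

Let $\phi\in\mathcal K_d$. Let $\mathbf I=(I_1,\dots,I_r)$ be an ordered partition of $[dm]$ with block sizes divisible by $m$. Multiply the variables in $I_k$ by $\xi_k$, and divide $\phi$ by $\prod_k\xi_k^{s|I_k|}$. The result is a function of $z$ and the ratios $y_k=\xi_{k+1}/\xi_k$.

We can write it as a Laurent polynomial in $y$ divided by a polynomial that is nonzero at $y=0$. The bound for $I_1\cup\dots\cup I_k$ says that the numerator has no negative powers of $y_k$. So the function is regular at $y=0$. Denote its value there by $\phi_{\mathbf I}$. The $y_k$ can be set to zero in any order, so $\phi_{\mathbf I}$ can be computed by successive two-block splittings.

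**Lemma 6.** *If $|I|=em$, then $\phi_{(I,I^c)}\in\mathcal K_e\otimes\mathcal K_{d-e}$, with variables $z_I$ and $z_{I^c}$ in the two factors.*

*Proof.* Assume the limit is nonzero. It replaces the numerator $P$ by its top-degree part in $z_I$. It also replaces each denominator factor joining $I$ and $I^c$ by its leading monomial.

A wheel of a triple inside $I$, or inside $I^c$, is stable under scaling $z_I$. Hence the top-degree part of $P$ vanishes on every such wheel on which $P$ does.

If $J\subseteq I$ or $J\supseteq I$, these replacements do not raise $\deg_JP$ and do not change $\deg_J$ of any denominator factor. So $\deg_J\phi_{(I,I^c)}\le s|J|$. The limit is homogeneous of degrees $s|I|$ and $s|I^c|$ in the two sets of variables, so this gives the required bounds in each set. All the conditions are linear in each tensor factor. ∎

Let $\varepsilon:\Lambda\to\Bbbk$ be the algebra homomorphism with $\varepsilon(e_k)=1$ for all $k$. Equivalently, $\varepsilon(f)=(\omega f)(1,0,0,\dots)$. Put $\zeta=\varepsilon\circ\operatorname{cub}$, and let $\Delta f=f[X+Y]$.

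**Lemma 7.** *For $\phi\in\mathcal K_d$ with $d\geq1$,*
$$\Delta_{e,d-e}\operatorname{cub}\phi=\sum_{|I|=em}(\operatorname{cub}\otimes\operatorname{cub})\,\phi_{(I,I^c)},\tag{3}$$
$$\zeta(\phi)=\sum_{|B|=m,\ 1\in B}(\zeta\otimes\zeta)\,\phi_{(B^c,B)}.\tag{4}$$

For Catalanimals, (3) is [1, Theorem 5.3.1]. Identity (4) is the reason for keeping $z_1$ fixed in Proposition 5.

*Proof.* Fix $J$ of size $em$, and take the limit for $(J,J^c)$ term by term in the symmetrizations of $\phi$. The factors $\Gamma$ joining the two blocks tend to $1$. Grouping permutations $w$ by $I=w^{-1}(J)$ gives
$$(\operatorname{Sym}\phi)_{(J,J^c)}=\sum_{|I|=em}(\operatorname{Sym}\otimes\operatorname{Sym})\,\phi_{(I,I^c)}.$$
If $1\notin J$, it also gives
$$(\operatorname{Sym}_{>1}\phi)_{(J,J^c)}=\sum_{|I|=em,\ 1\notin I}(\operatorname{Sym}\otimes\operatorname{Sym}_{>1})\,\phi_{(I,I^c)}.$$
The map $\operatorname{cub}$ factors linearly through both $\operatorname{Sym}$ and $\operatorname{Sym}_{>1}$. Hence both sides of (3) and (4) depend only on $\operatorname{Sym}_{>1}\phi$, and do so linearly. By Proposition 5, it suffices to take $\phi=\eta_\alpha$.

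By Lemma 4, a tight set $I$ consists of the last $c_im$ variables of the $i$th factor, for some integers $0\le c_i\le\alpha_i$. For this set, $\phi_{(I,I^c)}=\eta_c\otimes\eta_{\alpha-c}$, with zero parts omitted. Thus (3) is the identity $\Delta e_\alpha=\sum_c e_c\otimes e_{\alpha-c}$.

In (4), a contributing $B$ is a union of initial segments of the factors, each of size divisible by $m$. Since $1\in B$ and $|B|=m$, we must have $B=[m]$. Both sides then equal $1$. ∎

Now put $f=\operatorname{cub}\phi$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a composition of $d$. The coefficient of $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ in $\omega f$ is $\varepsilon^{\otimes r}$ applied to the multidegree $\alpha$ part of the iterated coproduct of $f$. By (3), it equals $\sum_{\mathbf I}\zeta^{\otimes r}\phi_{\mathbf I}$, summed over ordered partitions with $|I_k|=m\alpha_k$.

Apply (4) repeatedly inside each $I_k$. Each application splits off, as the last block, a block containing the smallest remaining index. So the coefficient is $\sum\zeta^{\otimes d}\phi_{\mathbf B}$, over those $\mathbf B\in\mathcal P_d$ with a descent at every position that is not a partial sum of $\alpha$. This says that
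$$\omega f=\sum_{\mathbf B\in\mathcal P_d}\big(\zeta^{\otimes d}\phi_{\mathbf B}\big)F_{[d-1]\setminus\operatorname{Des}\mathbf B}.$$
The linear map $F_D\mapsto F_{[d-1]\setminus D}$ restricts to $\omega$ on symmetric functions, as one sees by transposing standard tableaux. Therefore
$$f=\sum_{\mathbf B\in\mathcal P_d}\big(\zeta^{\otimes d}\phi_{\mathbf B}\big)F_{\operatorname{Des}\mathbf B}.\tag{5}$$

It remains to compute $\zeta$ on $\mathcal K_1$. We use the specialization argument of [1, Theorem 6.1.2]. For $\phi\in\mathcal K_1$, we have $\operatorname{Sym}\phi=\zeta(\phi)\operatorname{Sym}\eta_1$. After multiplication by $\prod_{i\ne j}(1-qz_{ij})(1-tz_{ij})$, the left side becomes
$$\sum_ww\Big(\phi\prod_{i<j}(1-z_{ij})(1-qtz_{ij})(1-qz_{ji})(1-tz_{ji})\Big),$$
and similarly for $\eta_1$. Set $z=(1,t,\dots,t^{m-1})$. No denominator vanishes. For $w\ne1$, there are $i<j$ with $w(i)=w(j)+1$, and the factor $w(1-tz_{ji})$ is zero. For $w=1$, the displayed product over $i<j$ is nonzero. The same argument works with $q$, so
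$$\zeta(\phi)=\frac{\phi}{\eta_1}(1,t,\dots,t^{m-1})=\frac{\phi}{\eta_1}(1,q,\dots,q^{m-1})\qquad(\phi\in\mathcal K_1).\tag{6}$$
Thus $\zeta^{\otimes d}\phi_{\mathbf B}=c_\phi(\mathbf B)$ in (5). This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In (2), the factor belonging to $ij$ equals $1$ at $z_{ij}=0$. Its leading term at infinity is $w_{ij}z_{ij}^{\kappa_{ij}}$, where
$$\kappa_{ij}=\chi(ij\notin R_t)+\chi(ij\in R_{qt})-\chi(ij\in R_q).$$
Consequently,
$$\deg_I\phi=\sum_{i\in I}\lambda_i+\sum_{i<j,\ i\in I,\ j\notin I}\kappa_{ij}.$$

Taking leading terms factor by factor shows that $\phi_{\mathbf B}=0$ unless every $B_1\cup\dots\cup B_r$ is tight. When they all are,
$$\phi_{\mathbf B}=\operatorname{wt}(\mathbf B)\prod_r\phi_r(z_{B_r}),$$
where $\phi_r$ has the form (2) with the three sets restricted to $B_r$. By Lemma 6, $\phi_r\in\mathcal K_1$. By (5), it therefore suffices to prove the following.

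**Claim.** *For a cuddly Catalanimal of length $m$, we have $\zeta(\phi)=1$ if every pair $(i,i+1)$ lies in $R_q\cap R_t$, and $\zeta(\phi)=0$ otherwise.*

If some $(i,i+1)$ is missing from $R_q$ or $R_t$, one of the specializations in (6) is zero. Suppose that none is missing. We show that $\phi=\eta_1$.

First we prove, by induction on $i<m$, that $(i,i+1)\notin R_{qt}$ and that $ij$ lies in all three sets for $j\ge i+2$. Take $I=[i]$. Since $is$ is not an integer, the bounds give $\deg_I\phi+\deg_{I^c}\phi\le n-1$. That is, $\sum_{h\le i<j}\kappa_{hj}\le-1$. The terms with $h<i$ vanish by induction.

If $ij\in R_q$ and $j<m$, then $(i,j+1)\in R_{qt}$, because $(j,j+1)\in R_t$. Hence
$$-1\ \ge\ \sum_{j>i}\kappa_{ij}\ \ge\ \#\{j>i:ij\notin R_t\}+\chi\big((i,i+1)\in R_{qt}\big)-1.$$
So $ij\in R_t$ for all $j>i$, and $(i,i+1)\notin R_{qt}$. Exchanging $q$ and $t$ gives $ij\in R_q$ for all $j>i$. Then $ij\in R_{qt}$ for $j\ge i+2$, which completes the induction.

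Thus $\phi=z^\lambda/\prod_i(1-qtz_{i,i+1})$. The bounds for $[i]$ and its complement read
$$is\le\lambda_1+\dots+\lambda_i\le is+1\qquad(1\le i<m).$$
So $\lambda_1+\dots+\lambda_i=\lceil is\rceil$, and $\phi=\eta_1$. ∎

**Example.** Take $(m,n)=(1,0)$, $\lambda=(0,0,0)$, $R_q=\{12,13,23\}$, $R_t=\{12,23\}$ and $R_{qt}=\{13\}$. The admissible orders are $123$ and $321$, and the cub is $e_3-q^{-2}t^{-1}h_3$. So a cub need not be a multiple of an LLT polynomial.

## 6. LLT polynomials with two parameters

Let $\boldsymbol\nu=(\nu_{(1)},\dots,\nu_{(k)})$ be a tuple of skew shapes, drawn in French style, with $d$ boxes in all. Choose any real numbers $\theta_1,\dots,\theta_k$ that are distinct modulo $\mathbb Z$. For a box $x\in\nu_{(r)}$ of content $c(x)$, put $\pi(x)=mc(x)+\theta_r$. The reading order is by increasing $\pi$, with ties broken from southwest to northeast.

Call $(x,x')$ *attacking* if $0<\pi(x')-\pi(x)<m$. For such a pair, put
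$$a_{xx'}=m-\lfloor\pi(x')-\pi(x)\rfloor,$$
and choose a color $u_{xx'}=u_{x'x}\in\{q,t\}$. We require that $u_{xx'}=u_{x'x''}$ whenever both are defined and $|\pi(x)-\pi(x'')|\le m$. Define
$$\mathcal G_{\boldsymbol\nu}(X;u)=\sum_{T\in\operatorname{SSYT}(\boldsymbol\nu)}X^T\prod_{\substack{(x,x')\text{ attacking}\\T(x)>T(x')}}u_{xx'}.$$

Stretch each shape vertically by $m$, as in [1, §8.1]. The box $x$ becomes a column of $m$ boxes, to which we assign adjusted contents $\pi(x)-m+1,\dots,\pi(x)$ from top to bottom. Number the new boxes $1,\dots,dm$ in reading order, and let $\tilde c_i$ be the adjusted content of box $i$. If box $i$ is the $j$th from the top of its stretched box, put
$$\lambda_i=b_j+\chi(\text{its diagonal contains a row start})-\chi(\text{its diagonal contains a row end}).$$

For $i<j$, the three sets are defined by the following table.

| $\tilde c_j-\tilde c_i$ | Sets containing $ij$ |
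|---|---|
| $0$ | none |
| strictly between $0$ and $1$ | only $R_u$, where $u$ is the color of the underlying attacking pair |
| $1$ | $R_q$ and $R_t$ |
| greater than $1$ | all three |

Let $g$ be the number of pairs with $\tilde c_i=\tilde c_j$. Let $p$ be the number of new boxes whose diagonal contains no row start.

**Corollary 8.** *This Catalanimal is $(m,n)$-cuddly, and its cub is*
$$(-1)^p(qt)^{-p-g}\Big(\prod_{(x,x')\text{ attacking}}u_{xx'}^{-a_{xx'}}\Big)\,\mathcal G_{\boldsymbol\nu}(X;u).$$

Theorem 8.3.1 of [1] is the case where every color is $q$ and $\theta_r=o_r+r\epsilon$, with $\epsilon>0$ small and integers $o_1\le\dots\le o_k<o_1+m$.

*Proof.* Let $i<j<h$, with one of $ij,jh$ in $R_q$ and the other in $R_t$. If $ih\notin R_{qt}$, then both content differences lie strictly between $0$ and $1$. The underlying boxes $x,x',x''$ then satisfy $|\pi(x)-\pi(x'')|\le m$, while the two attacking pairs have different colors. This is excluded, so the first cuddliness condition holds.

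Pairs from different shapes have $\kappa_{ij}=0$. Hence $\deg_I\phi$ is a sum over the separate shapes. For one shape, we use the following combinatorial statement from the first half of the proof of [1, Theorem 8.3.1]: $\deg_I\phi\le s|I|$, with equality exactly when $I$ is a lower order ideal and a union of stretched boxes.

So the Catalanimal is cuddly. Its admissible partitions list the stretched boxes in the order given by a standard tableau $T$ on $\boldsymbol\nu$. The minima of the blocks are ordered as the reading order of $\boldsymbol\nu$. Thus $\operatorname{Des}\mathbf B$ is the set of $r$ such that $r+1$ precedes $r$ when $T$ is read in that order.

Three kinds of pairs contribute to $\operatorname{wt}\mathbf B$.

- Each pair on one diagonal contributes $-1$, for a total of $(-1)^g$.
- A pair with $\tilde c_j-\tilde c_i=1$ is comparable in its shape. It contributes $(-qt)^{-1}$ exactly when $i$ is weakly southwest of $j$. There are $g+p$ such pairs by [1, Lemma 7.2.2].
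- An attacking pair $(x,x')$ gives $a_{xx'}$ pairs with $0<\tilde c_j-\tilde c_i<1$ running from the stretch of $x$ to that of $x'$, and $a_{xx'}-1$ running back. Each has $w_{ij}=u_{xx'}^{-1}$. Their total contribution is $u_{xx'}^{-a_{xx'}+\chi(T(x)>T(x'))}$.

Finally, standardizing a semistandard tableau in reading order preserves its attacking inversions. The tableaux with standardization $T$ have generating function $F_{\operatorname{Des}\mathbf B}$. The result follows from Theorem 2. ∎

For example, take three single boxes with attacking pairs $(1,2)$ and $(2,3)$, colored $q$ and $t$. Then $\mathcal G=s_3+(q+t)s_{21}+qt\,s_{111}=\tilde H_{21}$.

Theorem 1 also permits free parameters.

**Corollary 9.** *Let $m=1$. Suppose the scalars $u_{ij}\in\Bbbk$, for $1\le i<j\le d$, satisfy the following condition: for all $i<j<k$, either $u_{ik}=1$ or $u_{ij}=u_{jk}\in\{q,t\}$. Then*
$$\operatorname{cub}\Big((z_1\cdots z_d)^n\prod_{i<j}\frac{u_{ij}-qtz_{ij}}{1-qtz_{ij}}\Big)=\sum_{T:[d]\to\mathbb Z_{>0}}X^T\prod_{i<j,\ T(i)>T(j)}u_{ij}.$$

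*Proof.* The hypothesis makes the numerator vanish on both wheels of every increasing triple. The factor for $ij$ tends to $1$ when $z_i\gg z_j$ and to $u_{ij}$ when $z_j\gg z_i$. So the function lies in $\mathcal K_d$. Apply Theorem 1 and standardize. ∎

## 7. Proof of Theorem 3

Number the $d$ boxes of a partition $\mu$ by rows, from the top row down and from left to right. For $i<j$, set:

- $u_{ij}=q$ if $j$ is in the same row as $i$, or in the next row down and strictly to its left;
- $u_{ij}=q^{-\operatorname{arm}(i)}t^{\operatorname{leg}(i)+1}$ if $j$ is directly below $i$;
- $u_{ij}=1$ otherwise.

These weights satisfy the hypothesis of Corollary 9, and the cub is $\tilde H_\mu$ by [8]. Up to a monomial in $q$ and $t$, the right side of (1) is then
$$\omega\tilde H_\mu^{1,n}=\mathbf h\left((z_1\cdots z_d)^n\prod_{i<j}\frac{(1-z_{ij})(1-qt\,u_{ij}^{-1}z_{ij})}{(1-qz_{ij})(1-tz_{ij})}\right).\tag{7}$$
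This is the raising operator formula for $\tilde H^{1,n}_\mu$ in [2], namely formula (1) of that paper with $s_{n^d}$ in place of $s_{1^d}$. A monomial normalization has no effect on what follows. Only finitely many terms contribute to (7).

Take $\mu=(k,k-1,\dots,1)$. Specialize (7) at $t=q$ and $X=(1,1,0,0,\dots)$, and call the result $Z(q)$. If $\tilde H_\mu^{1,n}$ were Schur positive, then $Z$ would have nonnegative coefficients. The number
$$\operatorname{Var}=\frac{d^2}{dv^2}\log Z(e^v)\Big|_{v=0}$$
would then be the variance of a probability distribution, and so would be nonnegative.

**Proposition 10.** *For $n\ge1$ and $N=n+1$,*
$$\operatorname{Var}=\frac{(k^3-k)(N^2-1)}{4320\,N^2}\Big(58N^2+8-3k(N^2-4)\Big).$$

For $N\ge3$ and $k\ge36$, the last factor is at most $440-50N^2<0$. So Proposition 10 implies Theorem 3.

*Proof.* Every box of the staircase has equal arm and leg. At $t=q$, each $u_{ij}$ is therefore $q$ or $1$. Let $E$ be the set of pairs with $u_{ij}=q$, and let $E'$ be the set of remaining pairs. Since $h_{n+r}(1,1)=\max(N+r,0)$, we have
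$$Z(q)=N^d\left\langle\prod_{ij\in E}\frac{1-z_{ij}}{1-qz_{ij}}\prod_{ij\in E'}\frac{(1-z_{ij})(1-q^2z_{ij})}{(1-qz_{ij})^2}\right\rangle,$$
where $\langle\cdot\rangle$ is the linear functional
$$\langle z_1^{r_1}\cdots z_d^{r_d}\rangle=\prod_i\frac{\max(N+r_i,0)}N.$$
It satisfies $\langle1\rangle=1$ and is multiplicative on series in disjoint sets of variables.

*Expansion at $q=1$.* Put $U_{ij}=\sum_{r\ge1}z_{ij}^r$ and $V_{ij}=\sum_{r\ge1}rz_{ij}^r$. Let $q=e^v$. Up to $O(v^3)$, the logarithm of the factor for $ij$ is $vU_{ij}+\frac{v^2}2V_{ij}$ if $ij\in E$, and $-v^2V_{ij}$ if $ij\in E'$. With $\alpha=\langle U_{12}\rangle$ and $\beta=\langle V_{12}\rangle$, it follows that
$$\operatorname{Var}=\sum_{e,e'\in E}\big(\langle U_eU_{e'}\rangle-\alpha^2\big)+\big(|E|-2|E'|\big)\beta.\tag{8}$$
Disjoint edges $e,e'$ contribute zero.

*Local values.* Direct summation gives
$$\alpha=\sum_{r=1}^{N}\frac{N^2-r^2}{N^2}=\frac{(N-1)(4N+1)}{6N},\qquad \beta=\sum_{r=1}^N\frac{r(N^2-r^2)}{N^2}=\frac{N^2-1}4.$$
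Also $U_{12}^2=V_{12}-U_{12}$, so $\langle U_{12}^2\rangle=\beta-\alpha$.

Give each triple of positive integers $(a_1,a_2,a_3)$ with sum $3N$ the mass $a_1a_2a_3/N^3$. The total mass is $\binom{3N+2}5/N^3$. Sort the triples by the signs of the $a_i-N$:

- the pattern $(0,0,0)$ has mass $1$;
- each of the six permutations of $(+,-,0)$ has mass $\alpha$;
- each of the three permutations of $(+,-,-)$ has mass $\langle U_{12}U_{13}\rangle$;
- each of the three permutations of $(+,+,-)$ has mass $\langle U_{13}U_{23}\rangle$.

Moreover, $\langle U_{12}U_{23}\rangle$ is the total mass of the three patterns $(+,*,-)$. Hence
$$\langle U_{12}U_{13}\rangle+\langle U_{13}U_{23}\rangle=\sigma-2\alpha,\qquad\langle U_{12}U_{23}\rangle=\sigma-\alpha,$$
where
$$\sigma=\frac13\left(\frac1{N^3}\binom{3N+2}5-1\right)=\frac{(N^2-1)(81N^2-4)}{120N^2}.$$
Put $\gamma=\alpha+\alpha^2=(N^2-1)(16N^2-1)/(36N^2)$. Then
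$$(\sigma,\gamma,\beta)=\frac{N^2-1}{360N^2}\,\big(243N^2-12,\ 160N^2-10,\ 90N^2\big).\tag{9}$$

*Counting edges.* Orient each $ij\in E$ from $i$ to $j$. A box in the row of length $L$ has indegree $L-1$. It has outdegree $L$ if $L<k$, and the outdegrees in the bottom row are $k-1,\dots,0$. So each $r\in\{0,\dots,k-1\}$ occurs $r+1$ times as an indegree and $r+1$ times as an outdegree. With $K=k^3-k$,
$$|E|=\frac K3,\qquad |E'|=\binom d2-|E|=\frac{K(3k-2)}{24}.$$
The number of unordered pairs of edges with a common tail is
$$\sum_{r<k}(r+1)\binom r2=\frac{K(k-2)}8,$$
and the number with a common head is the same. The number of directed two-edge paths is
$$\sum_{L<k}L^2(L-1)+(k-1)\binom k2=\frac{K(3k-4)}{12}.$$

*Conclusion.* Each unordered pair of distinct edges occurs twice in (8). Therefore
$$\begin{aligned}\operatorname{Var}&=\frac K{12}\Big(4(2\beta-\gamma)+3(k-2)(\sigma-2\gamma)+2(3k-4)(\sigma-\gamma)-(3k-2)\beta\Big)\\&=\frac K{12}\Big(3k(3\sigma-4\gamma-\beta)+10\beta+16\gamma-14\sigma\Big).\end{aligned}$$
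Substituting (9) gives the stated formula. ∎

As a check, take $n=1$ and $k=2$. Then $\omega\tilde H_{21}$ specializes to $4q+4q^2$, whose variance $1/4$ agrees with Proposition 10. The coefficient $N^2-4$ vanishes exactly at $n=1$, where positivity holds by [9]. We do not claim that these staircases are the smallest counterexamples.
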